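\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\mult}{{\sf mult}}

\title{Multiplicity-free Stanley symmetric functions and Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finite set of boxes in the plane has a generalized Specht module. We show that this module is multiplicity-free exactly when the set avoids nine patterns, up to transposition and complementation. Consequently, finitely many permutation patterns decide whether a Stanley symmetric function is multiplicity-free, as Billey and Pawlowski conjectured. The largest pattern needed has size $14$. Finitely many patterns also suffice for every fixed bound on the multiplicities. The main tool is a cutting lemma modeled on Min's classification of spherical Schubert varieties. Our criterion extends those of Gutschwager and Thomas--Yong for skew shapes and of Hodges--Yong for key polynomials.
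\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}

The purpose of this paper is to determine which Stanley symmetric functions are multiplicity-free. R.~Stanley \cite{Sta} introduced the symmetric function $F_w$ in order to count the reduced words of a permutation $w$. Its Schur coefficients count the tableaux of P.~Edelman and C.~Greene \cite{EG}, and they include all Littlewood--Richardson coefficients. The function $F_w$ is a single Schur function exactly when $w$ avoids $2143$.

S.~Billey and B.~Pawlowski \cite{BP} proved that any bound on the \emph{sum} of the Schur coefficients of $F_w$ is characterized by finitely many patterns. A bound on the \emph{largest} coefficient is harder to handle, since it allows arbitrarily many terms. They showed that such a bound is inherited by patterns, and conjectured that finitely many patterns characterize the multiplicity-free case. Their computations suggested that patterns of size at most $11$ would suffice. We prove the finiteness and show that the correct size is $14$.

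Our method comes from J.~Min's classification of Levi-spherical Schubert varieties in $GL_n/P$ \cite{Min}. Min rewrites Levi multiplicities as multiplicities in a tensor product and simplifies them by sorting. He then cuts Lakshmibai--Seshadri monomials where two parts of a wiring diagram share only one wire, which reduces the problem to rectangles. We sort and cut arbitrary diagrams. No path model is known in this generality, so we work directly with the modules.

\subsection{Background}

A \textbf{diagram} is a subset $D$ of a specified rectangle $[n]\times[m]$. Its rows and columns are its \textbf{lines}. We identify a row with the set of columns in which it has a box, and likewise a column with a set of rows. Two rows, or two columns, are \textbf{twins} if they are equal as sets. A line is \textbf{full} if it has all possible boxes. Write $D^t$ for the transpose of $D$ and $D^c$ for its complement in the rectangle. If $X$ is a set of rows, $D_X$ keeps these rows and all columns. A \textbf{pattern} of $D$ is a diagram obtained by deleting lines, permuting rows and permuting columns.

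Let $\mathfrak{b}\subseteq\mathfrak{gl}_n$ consist of the upper triangular matrices. Put
\begin{equation}
v_D:=\bigwedge_{(i,j)\in D}e_i\otimes e_j\in\Lambda(\C^n\otimes\C^m),\qquad
V_D:=\U(\mathfrak{gl}_n)v_D,\qquad M_D:=\U(\mathfrak{b})v_D .
\end{equation}
We call $V_D$ the \textbf{Weyl module} and $M_D$ the \textbf{flagged Weyl module} of $D$. Let $c_\lambda(D)$ be the multiplicity of the irreducible module $V_\lambda$ in $V_D$, and set
\begin{equation}
s_D:=\sum_\lambda c_\lambda(D)s_\lambda,\qquad \mult(D):=\max_\lambda c_\lambda(D).
\end{equation}
The diagram is \textbf{multiplicity-free} if $\mult(D)=1$.

By Schur--Weyl duality, $s_D$ is the Frobenius characteristic of the complex \textbf{generalized Specht module} of $D$, the left ideal generated by its Young symmetrizer; see \cite{JP,Ma}. In particular, $s_{D\oplus E}=s_Ds_E$, where $D\oplus E$ places $D$ and $E$ in disjoint rows and columns.

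For $w\in S_n$, let $D(w):=\{(i,j)\mid i<j,\ w(i)>w(j)\}$. This is the Rothe diagram with its columns permuted. The character of $M_{D(w)}$ is the Schubert polynomial $\mathfrak{S}_w$ \cite{KP}. Taking $F_w$ to be the stable limit of $\mathfrak{S}_w$, we have by \cite{Kr,RS}
\begin{equation}\label{eq:stanley}
F_w=s_{D(w)}.
\end{equation}
So the problem of Billey and Pawlowski is a case of the following question.
\begin{equation}
\textit{Which diagrams are multiplicity-free?}
\end{equation}

\subsection{Main results}

Given pairs $(x_i,y_i)$ of nonnegative integers, let $p=\max x_i$ and $q=\max y_i$. Denote by $\langle x_1y_1,\dots,x_ny_n\rangle$ the diagram with columns $a_1,\dots,a_p,b_1,\dots,b_q$ whose $i$th row is $\{a_1,\dots,a_{x_i},b_1,\dots,b_{y_i}\}$. For instance, $\langle 20,10,02,01\rangle$ is the direct sum of two Young diagrams of shape $(2,1)$.

Let $Q_1$ be the diagonal of $[3]\times[3]$, and define
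\begin{equation}\label{eq:nine}
\begin{aligned}
Q_2&=\langle 20,11,02\rangle, & Q_6&=\langle 31,21,20,03,03\rangle,\\
Q_3&=\langle 20,10,02,01\rangle, & Q_7&=\langle 31,20,20,03,03,01\rangle,\\
Q_4&=\langle 21,20,10,02,02\rangle, & Q_8&=\langle 31,31,20,20,03,03,03\rangle,\\
Q_5&=\langle 30,20,10,02,02\rangle,\quad & Q_9&=\langle 40,40,20,20,03,03,03\rangle .
\end{aligned}
\end{equation}
The diagram $Q_i$ has $i+5$ lines. Call $Q_i$, $Q_i^t$, $Q_i^c$ and $(Q_i^c)^t$ the \textbf{forbidden diagrams}.

\begin{theorem}\label{thm:main}
A diagram is multiplicity-free if and only if it has no forbidden diagram as a pattern.
\end{theorem}

\begin{corollary}\label{cor:stanley}
The function $F_w$ is multiplicity-free if and only if $F_u$ is multiplicity-free for every permutation pattern $u$ of $w$ of size at most $14$. This bound is optimal: for
\begin{equation}\label{eq:fourteen}
w=4\ \,5\ \,8\ \,9\ \,1\ \,2\ \,3\ \,12\ \,13\ \,14\ \,6\ \,7\ \,10\ \,11,
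\end{equation}
$F_w$ is not multiplicity-free, but $F_u$ is for every proper pattern $u$ of $w$.
\end{corollary}

The theorem also decides Levi-multiplicity-freeness for an individual Demazure module. For $I\subseteq[n-1]$, let $L_I\subseteq GL_n$ be the standard Levi subgroup with simple roots $I$. Define $\xi=(\xi_1,\dots,\xi_n)$ by $\xi_i:=\#\{y\in[n-1]-I\mid y\geq i\}$.

\begin{corollary}\label{cor:demazure}
Let $\alpha\in\Z_{\geq0}^n$ satisfy $\alpha_i\leq\alpha_{i+1}$ for all $i\in I$. The Demazure module with extremal weight $\alpha$ is $L_I$-multiplicity-free if and only if the diagram given by the pairs $(3\xi_i,\alpha_i)$, $1\leq i\leq n$, avoids the forbidden diagrams.
\end{corollary}

These three statements are proved in \S\ref{sub:three}. Our second theorem allows any bound on the multiplicities.

\begin{theorem}\label{thm:bounded}
For every $k\geq1$, each of the following classes is characterized by avoiding finitely many patterns.
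\begin{itemize}
\item[(a)] The diagrams $D$ with $\mult(D)\leq k$.
\item[(b)] The permutations $w$ such that all Schur coefficients of $F_w$ are at most $k$.
\item[(c)] The permutations $w$ such that all monomial coefficients of $\mathfrak{S}_w$ are at most $k$.
\end{itemize}
\end{theorem}

The proof is in \S\ref{sub:words}. It uses well-quasi-ordering and gives no explicit bound on the size of the patterns when $k\geq2$.

\subsection{Comparisons with the literature}

We use one earlier classification. A \textbf{fat hook} is a partition $(a^p,b^q)$ with $a>b>0$ and $p,q>0$. It is a \textbf{near-rectangle} if one of $p$, $q$, $b$, $a-b$ equals $1$. A \textbf{$j$-line rectangle} is a rectangle with $j$ rows or $j$ columns.

\begin{theorem}[J.~Stembridge \cite{Ste}]\label{thm:stembridge}
For nonempty partitions $\alpha$ and $\beta$, the product $s_\alpha s_\beta$ is multiplicity-free if and only if, after possibly exchanging them, one of the following holds.
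\begin{itemize}
\item $\alpha$ is a $1$-line rectangle.
\item $\alpha$ is a $2$-line rectangle and $\beta$ is a fat hook.
\item $\alpha$ is a rectangle, and $\beta$ is a rectangle or a near-rectangle.
\end{itemize}
\end{theorem}

This treats direct sums of two Young diagrams. C.~Gutschwager \cite{Gu} and H.~Thomas and A.~Yong \cite{TY} treated skew shapes, which cover $F_w$ for $321$-avoiding $w$. The Weyl modules of the diagrams $\langle x_1y_1,\dots,x_ny_n\rangle$ are the Kostant--Kumar modules of type A; see \cite{KRV}. Theorem \ref{thm:main} therefore classifies the multiplicity-free ones as well.

R.~Hodges and A.~Yong initiated the study of Levi-multiplicity-free key polynomials in \cite{HY1}, and settled the case $I=\emptyset$ in \cite{HY2}. Min \cite{Min} determines when \emph{all} Demazure modules attached to a Schubert variety are $L_I$-multiplicity-free. He also treats a single weight with distinct parts. Corollary \ref{cor:demazure} applies to any single weight. The case $k=1$ of Theorem \ref{thm:bounded}(c) is due to A.~Fink, K.~M\'esz\'aros and A.~St.~Dizier \cite{FMS}; see \cite{GLP} for general flagged Weyl modules.

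Several of our tools are known. Complementation is due to P.~Magyar \cite{Ma}. The sorting in Lemma \ref{lem:sort} is the move of G.~James and M.~Peel \cite{JP}, which is central to \cite{BP}. Lemmas \ref{lem:cut} and \ref{lem:levi} adapt \cite[\S5.2]{Min} and \cite[\S3.2]{Min}, respectively. The new feature of Lemma \ref{lem:cut} is that both pieces are patterns of the original diagram, with no stretching of weights. The encoding in \S\ref{sub:words} follows the staircase decomposition of $321$-avoiding permutations \cite{AAB}; compare \cite{KL}.

\subsection{Organization}

In \S\ref{sec:weyl}, we study how multiplicities change under operations on diagrams. In \S\ref{sec:free}, we show that the forbidden diagrams have multiplicities, and then reduce the converse to Theorem \ref{thm:stembridge}. In \S\ref{sec:bounded}, we prove Theorem \ref{thm:bounded}. Theorem \ref{thm:main} and Corollary \ref{cor:stanley} do not depend on \S\ref{sub:levi} or \S\ref{sec:bounded}.

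\section{Weyl modules}\label{sec:weyl}

If the columns of $D$ are $C_1,\dots,C_m\subseteq[n]$, we identify $v_D$, up to sign, with
\begin{equation}\label{eq:tensor}
e_{C_1}\otimes\cdots\otimes e_{C_m}\in\Lambda^{|C_1|}\C^n\otimes\cdots\otimes\Lambda^{|C_m|}\C^n,
\qquad e_C:=\bigwedge_{i\in C}e_i .
\end{equation}
Write $E_{ij}\in\mathfrak{gl}_n$ for the matrix units. A \textbf{chain} is a set of rows, or of columns, any two of which are comparable under inclusion.

\subsection{Sortings}

\begin{lemma}\label{lem:basic}
Let $D$ be a diagram.
\begin{itemize}
\item[(a)] $c_\lambda(D)=c_{\lambda'}(D^t)$, where $\lambda'$ is the conjugate partition. Permuting rows or columns, or adding empty lines, does not change $s_D$.
\item[(b)] Complementing $D$, or adding a full line, does not change $\mult(D)$.
\item[(c)] If the rows split into two chains whose row lengths form partitions $\alpha$ and $\beta$, then $s_\alpha s_\beta-s_D$ is Schur nonnegative.
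\item[(d)] If the rows split into sets $X$ and $Y$, then
\[
\mult(D)\geq\mult(D_X)+\mult(D_Y)-1 .
\]
In particular, $\mult(E)\leq\mult(D)$ for every pattern $E$ of $D$.
\item[(e)] If the parts of $\lambda'$ are the sizes of the columns of $D$, then $c_\lambda(D)\geq1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Skew Howe duality \cite{Ho} gives $\Lambda(\C^n\otimes\C^m)=\bigoplus_\lambda V_\lambda\boxtimes V_{\lambda'}$ as a $GL_n\times GL_m$-module. Hence $c_\lambda(D)$ is the rank of the component of $v_D$ in $V_\lambda\boxtimes V_{\lambda'}$. This description is symmetric in rows and columns. The remaining assertions are clear for columns from \eqref{eq:tensor}, and follow for rows.

(b) The Hodge star $e_C\mapsto\pm e_{[n]-C}$ satisfies $*(gv)=\det(g)\,(g^{t})^{-1}(*v)$. Thus $V_{D^c}$ is obtained from $V_D$ by twisting with an automorphism and a character of $GL_n$. A full column twists $V_D$ by the determinant, and full rows follow from (a).

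(c) By (a), we may consider two chains of columns. The vector \eqref{eq:tensor} of a single chain is a highest weight vector after reordering the rows, so it generates an irreducible module. Hence $V_D$ lies in the tensor product of the two irreducible modules.

(d), (e) Again we may split the columns, into diagrams $D'$ and $D''$. Realize $V_D^*$ as the space of polynomials $g\mapsto\varphi(gv_D)$ on $GL_n$, where $\varphi$ is a linear functional. This space contains the product $V_{D'}^*\cdot V_{D''}^*$. Products of lowest weight vectors are lowest weight vectors. Nonzero finite-dimensional spaces $P,P'$ of polynomials satisfy $\dim PP'\geq\dim P+\dim P'-1$, as one sees from leading monomials. Therefore
\[
c_{\lambda+\mu}(D)\geq c_\lambda(D')+c_\mu(D'')-1
\]
whenever both coefficients on the right are positive. This gives (d). Adding one column at a time gives (e).
\end{proof}

To \textbf{sort} two rows, or two columns, is to replace them by their union and their intersection.

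\begin{lemma}[Sorting]\label{lem:sort}
If $D'$ is obtained from $D$ by a sorting, then $c_\lambda(D')\leq c_\lambda(D)$ for all $\lambda$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}(a), we may assume that rows $i$ and $j$ are sorted, with the union placed in row $i$. If $p$ columns contain $j$ but not $i$, then $E_{ij}^pv_D=\pm p!\,v_{D'}$. Hence $V_{D'}\subseteq V_D$.
\end{proof}

For instance, sorting the rows $10$ and $01$ of $Q_3$ turns them into $11$ and $00$. The result is $Q_2$ with an empty row.

\subsection{Cuts}

For sets $A,B$ of rows, or of columns, write $A\succeq B$ if every member of $A$ contains every member of $B$.

\begin{lemma}[Cutting]\label{lem:cut}
Let $A\succeq B$ be disjoint nonempty sets of rows of $D$.
\begin{itemize}
\item[(a)] If every row lies in $A\cup B$, then $\mult(D)\geq\mult(D_A)\,\mult(D_B)$.
\item[(b)] If exactly one row $v$ lies outside $A\cup B$, then
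\[
\mult(D)\leq\mult(D_{A\cup\{v\}})\,\mult(D_{B\cup\{v\}}).
\]
\end{itemize}
The same statements hold for columns.
\end{lemma}
\begin{proof}
Number the rows so that $A=[j]$.

(a) Under $\mathfrak{gl}_j\oplus\mathfrak{gl}_{n-j}$, the vector $v_D$ generates $V_{D_A}\boxtimes V_{D_B}$. The elements $E_{il}$ with $i\leq j<l$ kill $v_D$, and their span is normalized by $\mathfrak{gl}_j\oplus\mathfrak{gl}_{n-j}$. So they kill this whole submodule, and its highest weight vectors are highest weight vectors of $V_D$.

(b) Let $v$ be row $j+1$. Call a column \emph{long} if it meets $B$, and \emph{short} otherwise. Long columns contain $[j]$, and short columns lie in $[j+1]$. Write $v_D=v_1\otimes v_2$, where $v_1$ comes from the short columns and $v_2$ from the long ones.

Let $\mathfrak{g}_1$ and $\mathfrak{g}_2$ be the general linear Lie algebras on the indices $1,\dots,j+1$ and $j+1,\dots,n$. Let $\mathfrak{n},\mathfrak{n}_1,\mathfrak{n}_2$ be the strictly upper triangular parts of $\mathfrak{gl}_n,\mathfrak{g}_1,\mathfrak{g}_2$, and set $M_i:=\U(\mathfrak{n}_i)v_i$. Then $\mathfrak{n}_2$ kills $M_1$ and $\mathfrak{n}_1$ kills $M_2$. Since $\mathfrak{n}_1$ and $\mathfrak{n}_2$ generate $\mathfrak{n}$,
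\begin{equation}\label{eq:split}
\U(\mathfrak{n})v_D=M_1\otimes M_2 .
\end{equation}

Fix $\lambda$ with $c_\lambda(D)>0$, and a highest weight vector $v_\lambda\in V_\lambda$. The simple roots of $\mathfrak{g}_1$ and $\mathfrak{g}_2$ are disjoint. So the $\lambda$-weight space of \eqref{eq:split} is $X\otimes Y$, for a single weight space $X$ of $M_1$ and a single weight space $Y$ of $M_2$. Each homomorphism $\phi:V_D\to V_\lambda$ defines a bilinear form $\beta_\phi$ on $X\times Y$ by
\[
\phi(x\otimes y)=\beta_\phi(x,y)\,v_\lambda .
\]
If $\phi\neq0$, then $\U(\mathfrak{n})\phi(v_D)$ contains $v_\lambda$. Hence $\phi\mapsto\beta_\phi$ is injective.

Suppose there are $\ell$ long columns, $h$ of which miss row $j+1$. Every nonzero $y\in Y$ is a $\mathfrak{g}_1$-highest weight vector of weight $(\ell,\dots,\ell,\ell-h')$, where $h'\geq0$ does not depend on $y$. Moreover $h'\leq h$, since $\mathfrak{n}_2$ cannot lower the coordinate $j+1$ of a weight.

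Let $D'$ be the diagram on the rows $[j+1]$ consisting of the short columns, $h'$ copies of $[j]$, and $\ell-h'$ full columns. Apart from those full columns, $D'$ is a pattern of $D_{A\cup\{v\}}$. Write $v_{D'}=v_1\otimes y_0$, and choose a $\mathfrak{g}_1$-equivariant projection of $V_\lambda$ onto the irreducible module $V':=\U(\mathfrak{g}_1)v_\lambda$.

For nonzero $y\in Y$, there is a $\mathfrak{g}_1$-isomorphism $\U(\mathfrak{g}_1)y_0\to\U(\mathfrak{g}_1)y$ sending $y_0$ to $y$. It induces the first map in the composite
\[
\psi:V_{D'}\longrightarrow V_D\xrightarrow{\ \phi\ }V_\lambda\longrightarrow V' .
\]
For $x\in X$, we have $x\otimes y_0\in V_{D'}$ and $\psi(x\otimes y_0)=\beta_\phi(x,y)v_\lambda$. Thus all the functionals $\beta_\phi(\,\cdot\,,y)$ lie in one subspace $H_1\subseteq X^*$, the image of ${\rm Hom}_{\mathfrak{g}_1}(V_{D'},V')$ under restriction to $X\otimes y_0$. It satisfies
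\[
\dim H_1\leq\mult(D')\leq\mult(D_{A\cup\{v\}}).
\]

On the other side, every nonzero $x\in X$ is a $\mathfrak{g}_2$-highest weight vector of weight $(p,0,\dots,0)$, where $p$ is at most the number of short columns containing $j+1$. Restrict the long columns to the rows $j+1,\dots,n$ and add $p$ copies of $\{j+1\}$. This gives a pattern of $D_{B\cup\{v\}}$. The same argument, with this diagram in place of $D'$, puts all the functionals $\beta_\phi(x,\,\cdot\,)$ in a subspace $H_2\subseteq Y^*$ of dimension at most $\mult(D_{B\cup\{v\}})$.

Every $\beta_\phi$ therefore lies in $H_1\otimes H_2$, which proves (b).
\end{proof}

\subsection{Levi subgroups}\label{sub:levi}

Let $D_I^N$ be obtained from $D$ by adding $N$ copies of the column $[y]$ for each $y\in[n-1]-I$.

\begin{lemma}\label{lem:levi}
Suppose $M_D$ is $L_I$-stable. For all large $N$, the largest multiplicity of an irreducible $L_I$-module in $M_D$ equals $\mult(D_I^N)$.
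\end{lemma}
\begin{proof}
Let $\mathfrak{p}\supseteq\mathfrak{b}$ be the parabolic subalgebra attached to $I$, and let $\mathfrak{u}$ be the nilradical of the opposite parabolic subalgebra. The added columns contribute a highest weight vector $v^+\in V_{N\xi}$, whose span is $\mathfrak{p}$-stable. Let $Y$ be the tensor product in \eqref{eq:tensor}. Then
\[
V:=V_{D_I^N}=\U(\mathfrak{u})(M_D\otimes v^+)\subseteq Y\otimes V_{N\xi},
\]
so $M_D\otimes v^+$ surjects onto $V/\mathfrak{u}V$.

Grade $\U(\mathfrak{u})$ by the number of simple roots outside $I$. The kernel of the map $\U(\mathfrak{u})\to V_{N\xi}$, $u\mapsto uv^+$, lies in degrees above $N$. For large $N$, these degrees act as zero on $Y$. Hence $Y\otimes v^+$ maps isomorphically onto the $\mathfrak{u}$-coinvariants of $Y\otimes V_{N\xi}$, and so $V/\mathfrak{u}V\cong M_D\otimes v^+$. Finally, $V_\lambda/\mathfrak{u}V_\lambda$ is the irreducible $L_I$-module of highest weight $\lambda$.
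\end{proof}

\section{Multiplicity-freeness of diagrams}\label{sec:free}

\subsection{Forbidden diagrams}

\begin{lemma}\label{lem:forbidden}
No forbidden diagram is multiplicity-free.
\end{lemma}
\begin{proof}
We have $s_{Q_1}=s_1^3=s_3+2s_{21}+s_{111}$. In each other $Q_i$, sort the two lines in the following table. One of them becomes empty or full. Deleting it leaves the indicated result.
\begin{center}
\begin{tabular}{ccc|ccc}
diagram & sorted lines & result & diagram & sorted lines & result\\ \hline
$Q_2$ & $a_2,\ b_2$ & $Q_1^c$ & $Q_6$ & $a_2,\ b_1$ & $Q_5$\\
$Q_3$ & $10,\ 01$ & $Q_2$ & $Q_7$ & $20,\ 01$ & $Q_6$\\
$Q_4$ & $21,\ 02$ & $Q_3$ & $Q_8$ & $31,\ 03$ & $Q_7$\\
$Q_5$ & $a_3,\ b_1$ & $Q_4$ & $Q_9$ & $a_4,\ b_1$ & $Q_8$
\end{tabular}
\end{center}
Now apply Lemmas \ref{lem:basic} and \ref{lem:sort}.
\end{proof}

\subsection{Reduction to three rows}\label{sub:three}

Two rows are \textbf{adjacent} if neither contains the other. This defines the \textbf{row graph}, and the \textbf{column graph} is defined in the same way. A row outside a component of the row graph either contains all rows of that component or is contained in all of them. Consequently, a set of rows induces a disconnected graph exactly when it splits into nonempty sets $A\succeq B$.

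A diagram is \textbf{connected} if both graphs are connected and have an edge. In that case, a \textbf{cut line} is a line whose removal as a vertex disconnects its graph. A \textbf{switch} consists of rows $r,s$ and columns $a\in r-s$, $b\in s-r$. A line is \textbf{safe} if no switch containing it contains a cut line. A \textbf{square} is a $4$-cycle in either graph with no two vertices twins.

\begin{lemma}\label{lem:triangle}
If $D$ avoids $Q_1$, $Q_1^c$, $Q_2$ and $Q_2^t$, then neither graph has a triangle.
\end{lemma}
\begin{proof}
Suppose rows $1,2,3$ are pairwise adjacent. Arrange the subsets $1,12,2,23,3,13$ around a hexagon. For each ordered pair $i\neq j$, some column contains $i$ and misses $j$. So the traces of the columns on these rows meet every edge of the hexagon. A minimal set of vertices with this property is an alternating triple or the complement of an antipodal pair. These give $Q_1$, $Q_1^c$ and $Q_2$. For columns, transpose.
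\end{proof}

\emph{In Lemmas \ref{lem:wide}--\ref{lem:path}, $D$ is connected and avoids the forbidden diagrams.} These hypotheses are invariant under transposition and complementation.

By Lemma \ref{lem:triangle} and Dilworth's theorem, the columns form two chains $a_1\supseteq\cdots\supseteq a_p$ and $b_1\supseteq\cdots\supseteq b_q$. Each row $r$ is then $\{a_1,\dots,a_{x(r)},b_1,\dots,b_{y(r)}\}$ for a point $(x(r),y(r))$, and inclusion of rows is the coordinatewise order. Since there are no triangles, a row cannot have neighbors both to its northwest and to its southeast. Thus the rows split into two chains $R$ and $S$, where $r\in R$ and $s\in S$ are adjacent if and only if
\begin{equation}\label{eq:adjacent}
x(r)>x(s)\quad\text{and}\quad y(r)<y(s).
\end{equation}
Exchanging $x$ and $y$ exchanges $R$ and $S$. To recognize patterns, note that deleting columns shrinks the gaps between consecutive values of $x$, or of $y$, as we wish.

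\begin{lemma}\label{lem:wide}
Let $r\in R$.
\begin{itemize}
\item[(a)] If $y(r)>0$ and $a_{x(r)}$ is not a cut line, then $r$ has a neighbor $s$ with $x(s)\leq x(r)-2$.
\item[(b)] If $x(r)<p$ and $b_{y(r)+1}$ is not a cut line, then $r$ has a neighbor $s$ with $y(s)\geq y(r)+2$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose every neighbor $s$ has $x(s)=x(r)-1$. Let $A=r-\{a_{x(r)}\}$ and let $B$ be the set of columns outside $r$. Both are nonempty. A row meeting $B$ either contains $r$ or is adjacent to $r$, so it contains $A$. Hence $A\succeq B$, and $a_{x(r)}$ is a cut line. This proves (a). Complementing and exchanging $x$ and $y$ gives (b).
\end{proof}

\begin{lemma}\label{lem:safe}
Let $v$ be a safe line.
\begin{itemize}
\item[(a)] No square contains $v$.
\item[(b)] Up to twins, $v$ has at most two neighbors.
\item[(c)] If $v$ has two neighbors that are not twins, then $v$ has a twin other than itself.
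\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $v$ is a row.

(a) Let the square consist of $r_1\supsetneq r_2$ in $R$ and $s_1\supsetneq s_2$ in $S$. Then
\[
x(r_1)\geq x(r_2)>x(s_1)\geq x(s_2),\qquad y(s_1)\geq y(s_2)>y(r_1)\geq y(r_2).
\]

$\bullet$ (Case 1) $x(r_1)>x(r_2)$ and $y(s_1)>y(s_2)$: The four rows give $Q_3$.

$\bullet$ (Case 2) $x(s_1)>x(s_2)$ and $y(r_1)>y(r_2)$: They give $\langle21,20,12,02\rangle$, which is $Q_3^c$.

$\bullet$ (Case 3) Neither holds: After possibly exchanging $x$ and $y$, we have $x(r_1)=x(r_2)$ and $x(s_1)=x(s_2)$, and the four values of $y$ are distinct. If $x(r_1)\geq x(s_1)+2$, we obtain $\langle21,20,03,02\rangle$, which is $Q_4^t$.

Otherwise $x(r_1)=x(s_1)+1$. The column $a_{x(r_1)}$ shares a switch with each row of the square, so it is not a cut line. By Lemma \ref{lem:wide}(a), $r_1$ has a neighbor $s$ with $x(s)<x(s_1)$. By \eqref{eq:adjacent}, $s$ is also adjacent to $r_2$. Then $r_1,r_2,s_1,s$ fall under Case 2.

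(b) We may assume that $v\in S$ has neighbors $r_1\supsetneq r_2\supsetneq r_3$. Let $s$ be any neighbor of $r_2$. By \eqref{eq:adjacent}, $s$ is adjacent to $r_1$ if $s\supsetneq v$, and to $r_3$ if $s\subsetneq v$. Both contradict (a), so $s$ is a twin of $v$. Since $v$ is not a cut line, it is not the only neighbor of $r_2$. So $v$ has a twin $v'\neq v$.

The columns $a_{x(r_2)}$ and $b_{y(r_2)+1}$ form a switch with $r_2$ and $v$, so they are not cut lines. Applying Lemma \ref{lem:wide} to $r_2$, we find that one of (i), (ii) holds and one of (iii), (iv) holds:
\begin{itemize}
\item[(i)] $x(r_2)>x(r_3)$;
\item[(ii)] $x(r_2)=x(r_3)\geq x(v)+2$ and $y(r_2)>y(r_3)$;
\item[(iii)] $y(r_1)>y(r_2)$;
\item[(iv)] $y(r_1)=y(r_2)\leq y(v)-2$ and $x(r_1)>x(r_2)$.
\end{itemize}
The rows $r_1,r_2,r_3,v,v'$ then give a forbidden diagram:
\[
\begin{array}{c|cc}
 & \text{(iii)} & \text{(iv)}\\ \hline
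\text{(i)} & Q_4 & Q_5\\
\text{(ii)} & \langle22,21,20,03,03\rangle\cong Q_5^c & Q_6
\end{array}
\]

(c) By (b), the neighbors of $v$ are the twins of two rows $r_1\supsetneq r_2$. Suppose $v$ has no other twin. Let $A$ consist of the twins of $r_1$ and the rows strictly containing $v$. Let $B$ consist of the twins of $r_2$ and the rows strictly contained in $v$.

A row $u\supsetneq v$ that does not contain $r_2$ is adjacent to both $r_1$ and $r_2$. So is a row $u\subsetneq v$ that is not contained in $r_1$. Either would form a square with $v$. Hence $A\succeq B$, and $v$ is a cut line, a contradiction.
\end{proof}

\begin{lemma}\label{lem:path}
Let $r_1,s_1,r_2,s_2$ be a path in the row graph with no two vertices twins. Suppose every line in a switch containing $s_1$ or $r_2$ is safe. Then $D$ has exactly three columns up to twins.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:triangle} and \ref{lem:safe}(a), the path is induced. Reversing it if needed, assume $r_1\supseteq s_2$. Then $r_1\supsetneq r_2$ and $s_1\supsetneq s_2$. Choose columns
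\[
c\in r_2-s_1,\qquad c'\in s_1-r_1,\qquad c''\in s_2-r_2 .
\]
They are safe, and their traces on the four rows are $\{r_1,r_2\}$, $\{s_1\}$ and $\{r_1,s_1,s_2\}$. So $c$ is adjacent to $c'$ and $c''$, and $c'\subsetneq c''$.

Suppose some column is a twin of none of these three. By connectedness, we can choose such a column $l$ adjacent to one of them. By Lemma \ref{lem:safe}(b), it is not adjacent to $c$. By Lemma \ref{lem:safe}(a), it is adjacent to only one of $c'$ and $c''$. Complementing $D$ and reversing the path exchanges the roles of $c'$ and $c''$. So assume that $l$ is adjacent to $c'$.

Now $l$ is comparable with $c''$ and does not contain $c'$, so $l\subseteq c''$. Thus $l$ misses $r_2$. Since $l$ is comparable with $c$, we get $l\subseteq c$, so $l$ also misses $s_1$ and $s_2$. Any row in $l-c'$ is therefore adjacent to $s_1$. By Lemma \ref{lem:safe}(b), it is a twin of $r_1$ or $r_2$. Hence the trace of $l$ is $\{r_1\}$.

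By Lemma \ref{lem:safe}(c), each of $s_1,r_2,c,c'$ has another twin. The rows $r_1,r_2,r_2,s_1,s_1,s_2$ and the columns $c,c,l,c'',c',c'$ then form $Q_7$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:basic}(d) and \ref{lem:forbidden}, a multiplicity-free diagram avoids the forbidden diagrams.

For the converse, let $D$ be a counterexample with the fewest lines. By Lemma \ref{lem:basic}(c) and the Pieri rule, $D$ has at least three rows and three columns. By Lemma \ref{lem:cut}(b) and minimality, each graph is connected after the removal of any one vertex. Thus $D$ is connected and all its lines are safe.

If the row graph has a path on four vertices with no two twins, Lemma \ref{lem:path} applies. If not, Lemma \ref{lem:safe}(b) shows that there are at most three rows up to twins. After transposing if needed, we may assume the latter. If there are only two, then $D$ is multiplicity-free by Lemma \ref{lem:basic}(c) and Theorem \ref{thm:stembridge}.

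So the rows are $m_0$ copies of $s$, $m_1$ copies of $r_1$ and $m_2$ copies of $r_2$, where $s$ is adjacent to $r_1\supsetneq r_2$. No column is empty or full. Let $n_1,n_2,n_3,n_4$ count the columns with traces
\[
\{r_1,r_2\},\qquad\{r_1\},\qquad\{r_1,s\},\qquad\{s\}.
\]
Apply Lemma \ref{lem:basic}(c) to the rectangle $((n_3+n_4)^{m_0})$ and the fat hook $((n_1+n_2+n_3)^{m_1},n_1^{m_2})$. As $D$ is not multiplicity-free, Theorem \ref{thm:stembridge} forces
\[
m_0\geq3,\quad n_3+n_4\geq3,\quad m_1\geq2,\quad m_2\geq2,\quad n_1\geq2,\quad n_2+n_3\geq2 .
\]
The diagram $D^c$ has the same form with $(n_1,n_2,n_3,n_4)$ reversed. So also $n_4\geq2$ and $n_1+n_2\geq3$.

If $n_2,n_3>0$, keeping $2,1,1,2$ columns of the four kinds gives $Q_8$. If $n_3=0$, keeping $2,2,0,3$ columns gives $Q_9$. If $n_2=0$, keeping $3,0,2,2$ columns gives $Q_9^c$. Each case is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stanley}]
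If $u$ is the pattern of $w$ in a set $X$ of positions, then $D(u)$ is the restriction of $D(w)$ to $X\times X$. A forbidden diagram has at most $14$ lines, so any occurrence of it in $D(w)$ lies in such a restriction with $|X|\leq14$. The first assertion follows from \eqref{eq:stanley} and Theorem \ref{thm:main}.

Now let $w$ be \eqref{eq:fourteen}, and name lines by the entries of $w$. The nonempty rows of $D(w)$ are
\[
4,5:\ \{1,2,3\},\qquad 8,9:\ \{1,2,3,6,7\},\qquad 12,13,14:\ \{6,7,10,11\}.
\]
Without its empty lines, $D(w)$ is $Q_9^c$. So $F_w$ is not multiplicity-free.

Every entry of $w$ names exactly one line of this copy of $Q_9^c$. Deleting one line of $Q_9$ leaves a diagram whose symmetric function is one of
\[
s_{33}s_{4422},\quad s_{222}s_{4422},\quad s_{333}s_{422},\quad s_{333}s_{442},\quad s_{333}s_{3322},\quad s_{333}s_{3311}.
\]
All six are multiplicity-free by Theorem \ref{thm:stembridge}. By Lemma \ref{lem:basic}, so is $F_u$ for every proper pattern $u$ of $w$.
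\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:demazure}]
Let $D$ be the left-justified diagram with row lengths $\alpha$. Then $v_D$ is an extremal vector of weight $\alpha$ in an irreducible module, so $M_D$ is the Demazure module. The hypothesis on $\alpha$ makes it $L_I$-stable. The diagram $D_I^N$ is given by the pairs $(N\xi_i,\alpha_i)$. No forbidden diagram has four equal columns, so its occurrence in $D_I^N$ does not depend on $N\geq3$. Apply Lemma \ref{lem:levi} and Theorem \ref{thm:main}.
\end{proof}

\section{Boundedness of multiplicities}\label{sec:bounded}

Fix $k\geq1$. A diagram $D$ is \textbf{minimal} if $\mult(D)>k$ and every pattern $E$ with fewer lines has $\mult(E)\leq k$. We show that there are finitely many minimal diagrams. Lemma \ref{lem:basic}(d) gives the following restriction on a minimal $D$.
\begin{equation}\label{eq:packing}
\begin{gathered}
\textit{Among any $k+1$ disjoint sets of rows,}\\
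\textit{some set $X$ has $\mult(D_X)=1$.}
\end{gathered}
\end{equation}
Indeed, otherwise $k$ of these sets would already give a multiplicity above $k$.

\subsection{Zigzags}

A \textbf{zigzag} of length $t$ is a path $r_1,\dots,r_t$ in the row graph with $r_i\subseteq r_j$ whenever $j\geq i+2$. For $i<t$, any column $c_i\in r_i-r_{i+1}$ has trace
\begin{equation}\label{eq:zigzag}
\{r_i\}\cup\{r_{i+2},\dots,r_t\}.
\end{equation}
Let $Z_t$ be the diagram formed by these $t$ rows and $t-1$ columns. Reversing the order of its rows and of its columns turns $Z_t$ into $Z_t^c$.

\begin{lemma}\label{lem:overpass}
Let $r_1,\dots,r_t$ be a zigzag with $t=2k+5$. Suppose a row $z$ contains a column $c$ lying in no $r_i$, and misses a column $c'$ lying in every $r_i$. Then $\mult(D_{\{r_1,\dots,r_t,z\}})>k$.
\end{lemma}
\begin{proof}
Write $\square$ for a single box. We first show that
\begin{equation}\label{eq:pieri}
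\mult(Z_u\oplus\square)\geq u-1 .
\end{equation}
The column sizes of $Z_u$ are $\delta=(u-1,\dots,1)$. For $1\leq j\leq u-1$, sort the column pairs $(j-1,j),(j-2,j-1),\dots,(1,2)$ in this order, always putting the union on the left. By \eqref{eq:zigzag}, the column sizes become $\delta+\epsilon_1-\epsilon_j$, where the $\epsilon_i$ are unit vectors. By Lemmas \ref{lem:basic}(e) and \ref{lem:sort}, the conjugates of these $u-1$ distinct partitions occur in $s_{Z_u}$. The Pieri rule now gives \eqref{eq:pieri} at the partition $(\delta+\epsilon_1)'$.

Keep only the rows $r_1,\dots,r_t,z$ and the columns $c,c',c_1,\dots,c_{t-1}$. Suppose $j\geq i+2$, $c_j\in z$ and $c_i\notin z$. Sorting $c_i$ and $c_j$ moves a box of $z$ from $c_j$ to $c_i$ and changes nothing else. Do this as long as possible. Let $e$ be the least index with $c_e\notin z$, or $e=t$ if there is none. Then $c_j\notin z$ for all $j\geq e+2$.

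If $e\geq k+2$, the rows $r_1,\dots,r_e,z$ and the columns $c_1,\dots,c_{e-1},c'$ form the complement of $Z_e\oplus\square$. If $e\leq k+1$, the rows $r_{e+2},\dots,r_t,z$ and the columns $c_{e+2},\dots,c_{t-1},c$ form $Z_u\oplus\square$ with $u\geq k+3$. In either case \eqref{eq:pieri} applies.
\end{proof}

\begin{lemma}\label{lem:short}
Let $d=2k+7$ and $T=100d(k+1)+1$. A minimal diagram has no zigzag of length $T$.
\end{lemma}
\begin{proof}
Suppose $r_1,\dots,r_T$ is a zigzag in a minimal diagram $D$. We will cut $D$ twice and remove the part between the cuts.

\textit{(Step 1) Positions.} For a column $c$, let $\pi(c)$ be the least $i$ with $c\in r_i$, or $T+1$ if there is none. For a row $z$, let $\pi(z)$ be the largest $\pi(c)$ with $c\in z$, or $0$ if $z$ is empty. By \eqref{eq:zigzag}, $\pi(r_i)=\pi(c_i)=i$ for $i<T$.

Draw an arrow $z\to c$ if $c\in z$, and $c\to z$ otherwise. We claim that
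\begin{equation}\label{eq:arrow}
f\to g\quad\Longrightarrow\quad\pi(g)<\pi(f)+d .
\end{equation}
This is clear if $f$ is a row. Suppose $c'\notin z$ and $\pi(z)\geq\pi(c')+d$, and choose $c\in z$ with $\pi(c)=\pi(z)$. The $2k+5$ rows $r_i$ with $\pi(z)-d+2\leq i<\pi(z)$ all contain $c'$ and miss $c$. Lemma \ref{lem:overpass} then contradicts minimality.

A switch is a directed $4$-cycle. By \eqref{eq:arrow}, the positions of its lines differ by less than $3d$.

\textit{(Step 2) A multiplicity-free window.} By \eqref{eq:packing}, there is an interval $W=[e+1,e+100d]\subseteq[1,T-1]$ such that the rows with positions in $W$ form a multiplicity-free diagram. In its row graph, take the component containing the rows $r_i$, $i\in W$. Delete the columns that are empty or full on this component, and call the result $E$.

The column graph of $E$ is connected too. Indeed, a splitting $A\succeq B$ of its columns would split its rows according to whether they meet $B$.

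Every line of $D$ with position in the interior of $W$ belongs to $E$. For such a column is neither empty nor full on the rows $r_i$, $i\in W$, and such a row neither contains all of them nor is contained in all of them.

The diagram $E$ avoids the forbidden diagrams. It has more than eight distinct rows, and hence more than three distinct columns. Apply Lemma \ref{lem:path} to the path $r_{i-1},r_i,r_{i+1},r_{i+2}$ in $E$. Some line sharing a switch with $r_i$ or $r_{i+1}$ is not safe, so $E$ has a cut line $v$ with $|\pi(v)-i|\leq6d$. Choose such a line for each of $i=e+25d,\ e+50d,\ e+75d$.

\textit{(Step 3) Extending the cuts to $D$.} Let $v$ be one of these cut lines. The other lines of $E$ split into sets $U$ and $L$ such that all arrows between them point from $U$ to $L$. For instance, if $v$ is a row separating $A\succeq B$, let $L$ consist of $B$ and the columns meeting $B$. The case of a column is symmetric.

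Since $E$ is connected, $v$ has a neighbor $g\in U$. A switch through $v$ and $g$ contains a path $v\to f\to g$, and necessarily $f\in U$. So $U$ contains both a row and a column within $3d$ of $\pi(v)$. Similarly, so does $L$. By \eqref{eq:arrow},
\begin{equation}\label{eq:sides}
\pi>\pi(v)-4d\ \text{ on }U,\qquad \pi<\pi(v)+4d\ \text{ on }L .
\end{equation}
Each line of $D$ outside $E$ is more than $5d$ away from $\pi(v)$. Add it to $U$ if its position is above $\pi(v)$, and to $L$ otherwise. Then \eqref{eq:sides} still holds, and by \eqref{eq:arrow} all arrows between $U$ and $L$ still point to $L$. In particular, if $v$ is a row, every row in $U$ contains every row in $L$. If $v$ is a column, every column in $L$ contains every column in $U$.

\textit{(Step 4) Removing the middle.} Two of the three cut lines are of the same kind. Call them $v$ and $v'$, with $\pi(v')\geq\pi(v)+13d$. We treat the case of rows; the argument for columns is the same with inclusions reversed.

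Let $B$ consist of $v$ and the rows in the set $L$ of $v$. Let $A$ consist of $v'$ and the rows in the set $U$ of $v'$. Let $M$ be the set of remaining rows. By \eqref{eq:sides}, positions in $A$ exceed positions in $B$ by more than $5d$. Hence $M$ is nonempty. Also $A\succeq B$, since \eqref{eq:arrow} excludes a directed path of length two from $B$ to $A$.

By \eqref{eq:sides}, the rows in $M\cup\{v,v'\}$ belong to $E$. By \eqref{eq:arrow}, the columns outside $E$ are empty or full on them. So $D_{M\cup\{v,v'\}}$ is multiplicity-free. Using Lemma \ref{lem:cut}(b) twice and then Lemma \ref{lem:cut}(a),
\[
\mult(D)\leq\mult(D_B)\,\mult(D_{M\cup\{v,v'\}})\,\mult(D_A)\leq\mult(D_{A\cup B}).
\]
This contradicts minimality.
\end{proof}

\subsection{Reduction to words}\label{sub:words}

A quasi-order is a \textbf{well-quasi-order} if every infinite sequence has a term that is less than or equal to a later term. For finite sequences over a quasi-order, write $(f_1,\dots,f_p)\leq(g_1,\dots,g_q)$ if there are $j_1<\cdots<j_p$ with $f_i\leq g_{j_i}$ for all $i$. By G.~Higman's theorem \cite{Hi}, finite sequences over a well-quasi-order are well-quasi-ordered. Applying this twice, finite sequences of words over a finite alphabet are well-quasi-ordered.

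\begin{proof}[Proof of Theorem \ref{thm:bounded}]
(a) Let $D$ be minimal. We encode $D$ by a sequence of words.

Take a maximal family of row-disjoint occurrences of $Q_1,Q_1^c,Q_2,Q_2^t$ in $D$, and let $Z$ be the set of their rows. By \eqref{eq:packing}, $|Z|\leq4k$. Number the rows of $Z$, label each column by its trace on $Z$, and delete these rows. The remaining diagram has no triangles by Lemma \ref{lem:triangle}, and no zigzag of length $T$ by Lemma \ref{lem:short}. As in \S\ref{sub:three}, its columns form two chains $(a_i)$ and $(b_i)$, and its rows are points $(x,y)$.

Order the rows lexicographically by $(x,y)$ to get $<_1$, and by $(y,x)$ to get $<_2$, ordering twins in the same way in both. Insert the columns $a_i$ into $<_1$ and the columns $b_i$ into $<_2$, so that a column belongs to exactly the rows that follow it. We read the subscripts of $<$ modulo $2$.

Two rows are adjacent exactly when the two orders disagree on them. Hence the components of the row graph are intervals of rows in both orders, and they appear in the same sequence. A \textbf{block} is a component together with the columns whose next row lies in it. The columns following all rows form one more block, placed last.

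Fix a component $X$. Let $X_1$ consist of its $<_1$-first row, and let $X_{i+1}$ be the smallest $<_{i+1}$-initial segment of $X$ containing $X_i$. If $X_{i+1}=X_i$, this set is initial in both orders and so equals $X$. Let $h$ be least with $X_h=X$. Put $X_0=\emptyset$ and $P_i=X_i-X_{i-1}$.

For $i<h$, let $z_i$ be the $<_{i+1}$-last row of $X_i$. It lies in $P_i$, because $X_{i-1}$ is $<_{i+1}$-initial. Each $r\in P_{i+1}$ satisfies $r<_{i+1}z_i$ and $z_i<_ir$, so $r$ is adjacent to $z_i$. Since there are no triangles, the two orders agree on $P_{i+1}$. Moreover, $z_i$ precedes $z_j$ in both orders when $j\geq i+2$. Thus $z_1,\dots,z_{h-1}$ is a zigzag, and $h\leq T$.

Put $P_0=P_{h+1}=\emptyset$. For $1\leq j\leq h+1$, let the \textbf{strip} $S_j$ consist of $P_{j-1}\cup P_j$ and the columns in the order $<_j$ whose next row lies in $P_{j-1}\cup P_j$. Order $S_j$ by $<_j$. The strip $S_{j+1}$ meets the earlier strips only in $P_j$, where the orders agree. By induction on $j$, there is a linear order on the block that extends the orders of all its strips.

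Read the block in this order to obtain a word. For a row, record the index $i$ with the row in $P_i$. For a column, record its label and the index of its strip. In the last block, use any order and the index $0$. Use different letters for rows and columns. The alphabet is finite and depends only on $k$.

The resulting sequence of words determines the diagram as follows.
\begin{itemize}
\item A column belongs to a row of another block exactly when the column's block comes first.
\item Within a block, a column of $S_j$ belongs to a row of $P_i$ exactly when $j<i$, or when $j\in\{i,i+1\}$ and the column precedes the row in the word.
\item The labels determine the rows of $Z$.
\end{itemize}
These rules are preserved by embeddings of sequences of words.

If there were infinitely many minimal diagrams, we could choose a sequence of them with the same $|Z|$ and strictly increasing numbers of lines. By Higman's theorem, one would be a pattern of a later one, contradicting minimality. So there are finitely many. By Lemma \ref{lem:basic}(d), $\mult(D)\leq k$ exactly when $D$ avoids all of them.

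(b) Let $b(k)$ be the largest number of lines of a minimal diagram. As in the proof of Corollary \ref{cor:stanley}, $\mult(D(w))>k$ if and only if $\mult(D(u))>k$ for some pattern $u$ of $w$ of size at most $b(k)$. Now use \eqref{eq:stanley}.

(c) By Lemma \ref{lem:levi}, the largest coefficient of $\mathfrak{S}_w$ is $\mult(D(w)_\emptyset^N)$ for large $N$. If $u$ is a pattern of $w$, then $D(u)_\emptyset^N$ is a pattern of $D(w)_\emptyset^N$. So the class is closed under patterns.

Suppose $D(w)_\emptyset^N$ contains a minimal diagram $E$. The rows of $E$, and its columns that come from $D(w)$, use at most $b(k)$ positions of $w$. Let $u$ be the pattern in these positions. The other columns of $E$ are initial segments of its rows, and they are neither empty nor full by minimality. Hence $E$ is a pattern of $D(u)_\emptyset^{N'}$ for large $N'$, and $\mathfrak{S}_u$ has a coefficient above $k$.
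\end{proof}

\section*{AI disclosure}

This paper was written by an AI system. No proof relies on a computer calculation.

\end{document}
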